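\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cmll,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\LL{\mathsf{LL}}
\newcommand\LLS{\mathsf{LL2}}
\newcommand\MULL{\mu\mathsf{LL}}
\newcommand\MULLE{\mu\mathsf{LL}^{=}}
\newcommand\MUMALL{\mu\mathsf{MALL}}
\newcommand\ZT{\mathsf Z_2}
\newcommand\ACA{\mathsf{ACA}_0}
\newcommand\EP{\mathsf{EP}}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\cI{\mathcal I}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\lto{\multimap}
\newcommand\enc[1]{\lceil#1\rceil}
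\newcommand\sem[1]{\llbracket#1\rrbracket}
\newcommand\ind{\operatorname{ind}}
\newcommand\Mul{\mathsf{Mul}}
\newcommand\Prod{\mathsf{Prod}}
\newcommand\Halt{\mathsf{Halt}}
\newcommand\Goal{\mathsf{Goal}}
\newcommand\Nat{\mathsf{Nat}}
\newcommand\num{\mathsf{num}}
\newcommand\tick{\mathsf{tick}}
\newcommand\fin{\mathsf{end}}
\newcommand\zero{\mathsf{zero}}
\newcommand\suc{\mathsf{succ}}
\newcommand\start{\mathsf{start}}
\newcommand\ap{\mathbin{@}}
\newcommand\cons{\mathbin{::}}
\newcommand\nz{\mathbf 0}
\newcommand\no{\mathbf 1}

\begin{document}
\title{Second-order Linear Logic is not conservative over
Linear Logic with fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Least and greatest fixed points can be encoded in second-order Linear
Logic ($\LLS$). Baelde and Miller showed that this encoding preserves
provability, and that it reflects provability when second-order
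instantiations are restricted. We prove that the restriction cannot be
removed, even for propositional sequents without exponentials. With
each closed $\lambda$-term we associate a sequent of $\MUMALL$
expressing its termination on all numerals. Those sequents which are
provable in $\LLS$ account for exactly the provably recursive functions
of second-order arithmetic. The proof builds numbers, their
multiplication and a realizability model of System~$\mathsf F$ out of
propositions alone. The fixed point calculi, even with exponentials,
first-order quantifiers and equality, stay within a finite fragment of
that arithmetic. It follows that no finite set of axiom schemes closes
the gap.
\end{abstract}

\section{Introduction}
Linear Logic ($\LL$)~\cite{Girard87} can be equipped with induction in
two ways. One may add second-order quantifiers, which gives $\LLS$. One
may instead add least and greatest fixed points of formulas, governed
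by Park's induction rule. This gives the system $\MUMALL$ of Baelde and
Miller~\cite{BM07,Baelde12} and, if the exponentials are kept, the
system $\MULL$, see~\cite{EJ21}. The first approach contains the second
through the encoding
\[
  \mu X.F\quad\mapsto\quad\forall X.\ \oc(F\lto X)\lto X\,.
\]

Baelde and Miller proved that this encoding preserves provability. They
also translated $\LLS$ proofs of encoded sequents back into $\MUMALL$,
provided that quantifiers are instantiated by encoded formulas only,
see~\cite[\S2.3]{Baelde12}. This leaves open whether the encoding is
\emph{faithful}, that is, whether the converse holds without the
proviso. Can an invariant containing quantifiers prove a
quantifier-free sequent which is out of reach of fixed point
invariants?

In intuitionistic propositional logic it cannot, because positive fixed
points can be eliminated~\cite{Ruitenburg84,GGS20}. In $\LL$ the usual
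ways of separating two systems do not apply directly. Both systems are
recursively enumerable, and both simulate counter machines. Counting
programs does not help: $\LLS$ represents more functions than $\MULL$,
but the type of these functions is provable in both. And an argument in
the style of G\"odel requires reasoning about integers, whereas a
propositional calculus has no individuals.

We show that the encoding is not faithful. A tensor product of atoms
can stand for a vector of integers, and fixed points then define
relations on the integers. In this way we associate with each closed
$\lambda$-term $M$ a propositional sequent $S_M$ of $\MUMALL$, saying
that an abstract machine for $M$ halts on every input
(Section~\ref{sec:sequents}).

The main task is to prove $S_M$ in $\LLS$ when $M$ has type
$\Nat\to\Nat$ in System~$\mathsf F$. We regard propositions as the
\emph{individuals} of a first-order theory, and we single out certain
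tuples of invertible propositions as numbers. A quantifier-free
hypothesis, which is part of $S_M$, makes their multiplication
single-valued. This yields a class of numbers closed under sum and
product (Section~\ref{sec:numbers}).

We know little about these numbers. We have no case analysis on them,
no decidable equality and no comprehension principle for classes of
them. But a class defined by \emph{orthogonality} can always be named
by a single proposition, and the termination proof for
System~$\mathsf F$ needs no other classes. That proof also builds
machine states without ever decomposing an unknown one. So it can be
carried out with our numbers (Section~\ref{sec:real}).

Last, a proof of $S_M$ by Park's rule gives a termination proof in a
fixed finite fragment of second-order arithmetic $\ZT$, and some terms
of System~$\mathsf F$ escape that fragment
(Section~\ref{sec:strength}).

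\paragraph{Outcome}
The terms $M$ for which $\LLS$ proves $S_M$ compute exactly the
provably recursive functions of $\ZT$ (Theorem~\ref{th:exact}). Some of
these propositional sequents are unprovable in $\MULL$, even after
adding first-order quantifiers, equality and inductive predicates
(Theorem~\ref{th:main}). The same counterexample therefore answers the
question for the propositional systems and for the predicate calculus.
The gap survives the addition of finitely many axiom schemes, and
$\LLS$ needs formulas of unbounded quantifier depth to prove all these
sequents. We also confirm, for compositional translations, Baelde's
expectation~\cite[\S2.3]{Baelde12} that second-order quantifiers cannot
be encoded by fixed points.

\paragraph{Related work}
Besides~\cite{BM07,Baelde12}, the closest result is that of Curzi and
Das~\cite{CD23}: proofs with fixed points represent the provably
recursive functions of $\Pi^1_2\text{-}\mathsf{CA}_0$, hence fewer
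functions than System~$\mathsf F$. Their result compares the
\emph{proofs} of a sequent, and ours compares the sets of
\emph{provable sequents}. Our upper bound is an easy form of the
analysis of nested inductive definitions by
Lubarsky~\cite{Lubarsky93} and M\"ollerfeld~\cite{Moellerfeld02}.

Representing counters by powers of atoms is a standard route to
undecidability, see~\cite{Lafont96} for quantifiers
and~\cite{Kuznetsov23,DDS22} for fixed points. Je\.z and
Okhotin~\cite{JO10} express arithmetic by equations over sets of
integers. We also borrow realizability by orthogonality from
Krivine~\cite{Krivine09}, $\lambda$-lifting from
Johnsson~\cite{Johnsson85}, and the shortening of cuts from Solovay and
Nelson, see~\cite{Nelson86}. The contribution of this paper is to make
these methods work in propositional $\LLS$ under a quantifier-free
hypothesis.

\paragraph{Notations}
We write $AB$ for $A\otimes B$, $A\lto B$ for $A^\perp\parr B$, and
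$\Gamma\vdash A$ for the one-sided sequent $\vdash\Gamma^\perp,A$. The
Church numeral of $n$ is $\overline n$, and
$\Nat=\forall X.(X\to X)\to X\to X$. System~$\mathsf F$ is taken in
Curry style. Three routine proofs are deferred to the Appendix.

\section{Fixed points and their encoding}

\subsection{Syntax}
The formulas of $\MULL$ are those of propositional $\LL$, with atoms,
extended by $\mu X.F$ and $\nu X.F$, where $X$ occurs only positively
in $F$. A formula is \emph{closed} if it has no free variable; it may
contain atoms. Negation exchanges $\mu$ and $\nu$. The rules are those
of $\LL$, including cut, together with
\[
  \frac{\Gamma\vdash F[\mu X.F/X]}{\Gamma\vdash\mu X.F}
  \qquad
  \frac{\oc\Delta,F[A/X]\vdash A}{\oc\Delta,\mu X.F\vdash A}
\]
which we call \emph{folding} and \emph{Park's rule}. By duality they
also govern $\nu$. The context $\oc\Delta$ is allowed as
in~\cite{EJ21}. The system $\MUMALL$ is obtained by removing the
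exponentials.

We write $\MULLE$ for the extension of $\MULL$ by the first-order
structure of~\cite{Baelde12}, over first-order terms in a countable
signature with a constant. It has quantifiers on terms, fixed points of
predicate operators without free term variables, and equality. The
rules for equality give $\vdash t=t$, and derive
$\vdash\Gamma,s\neq t$ from $\vdash\Gamma\theta$ for a most general
unifier $\theta$ of $s$ and $t$, with no premise if there is no
unifier.

The system $\LLS$ is propositional $\LL$ with $\forall X$ and
$\exists X$. The \emph{encoding} $\enc\cdot$ of $\MULL$ in $\LLS$ fixes
atoms and variables, commutes with negation and with the connectives of
$\LL$, and satisfies
\[
  \enc{\mu X.F}=\forall X.\ \oc(\enc F\lto X)\lto X\,.
\]
It preserves provability~\cite{BM07}. Indeed Park's rule becomes a
promotion followed by an instantiation, and folding follows from the
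monotonicity $\oc(A\lto B),G[A/X]\vdash G[B/X]$ of the $\LLS$ formulas
$G$ in which $X$ is positive.

\subsection{Sets of integer vectors}\label{sec:model}
Let $k\geq3$. We use the phase space $\Z^k$ with pole
$\Z^k\setminus\{0\}$. Every subset is a fact, and the connectives are
interpreted by
\begin{gather*}
  1=\{0\}\qquad U\otimes V=U+V\qquad U^\perp=\{z\mid -z\notin U\}\\
  U\oplus V=U\cup V\qquad U\with V=U\cap V\qquad \oc U=U\cap\{0\}
\end{gather*}
and by duality, the additive units being $\emptyset$ and $\Z^k$. Thus
$U\lto V=\{z\mid z+U\subseteq V\}$. We take
\[
  \sem{\forall X.F}=\bigcap_U\sem F(U)\qquad
  \sem{\mu X.F}=\bigcap_{\sem F(U)\subseteq U}U
\]
so that $\sem{\enc A}=\sem A$. A sequent $A_1,\dots,A_n\vdash B$ is
\emph{valid} if $\sem{A_1}+\dots+\sem{A_n}\subseteq\sem B$ for all
values of its atoms and free variables.

For $\MULLE$, term variables range over closed terms, and a formula or
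predicate denotes a family of subsets of $\Z^k$ indexed by tuples of
closed terms. Quantifiers are unions and intersections. The formula
$s=t$ denotes $\{0\}$ where the two terms coincide and $\emptyset$
elsewhere.

\subsection{Facts about arithmetic}
For $\ZT$ and its subsystem $\ACA$ we refer to~\cite{Simpson09}. A
\emph{finite fragment} is an extension of $\ACA$ by finitely many
theorems of $\ZT$. We rely on three published results.
\begin{enumerate}
\item[(A1)] If $f:\N\to\N$ is provably recursive in $\ZT$, there is a
  closed term $M$ of type $\Nat\to\Nat$ in System~$\mathsf F$ with
  $M\,\overline n=_\beta\overline{f(n)}$ for all
  $n$~\cite[Ch.~15]{GLT89}.
\item[(A2)] $\ZT$ proves uniform reflection for each finite fragment
  $T$~\cite{KL68}. Diagonalizing over the totality proofs of $T$ thus
  gives a function which is provably recursive in $\ZT$ but not in $T$.
\item[(A3)] $\ZT$ proves the $\Sigma^1_2$ axiom of
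  choice~\cite[\S VII.6]{Simpson09}.
\end{enumerate}

\section{Termination sequents}\label{sec:sequents}
We use atoms $r_1,\dots,r_k$. In this section $r_i$ denotes $\{e_i\}$,
where $e_i$ is the $i$-th basis vector, and $\N^m$ is included in
$\Z^k$ by padding with zeros. We set
\begin{align*}
  A^*&=\mu Y.\,1\oplus AY & A^+&=AA^*\\
  A^{-1}&=A\lto1 & A^\Z&=(A\oplus A^{-1})^*\,.
\end{align*}
If $A$ denotes $\{w\}$, then $A^*$, $A^{-1}$ and $A^\Z$ denote $\N w$,
$\{-w\}$ and $\Z w$.

\subsection{Inductive relations as formulas}
Let $v_1,\dots,v_k$ be number variables. A \emph{condition} is built by
$\wedge$, $\vee$ and $\exists v_i$ from the five kinds of atomic
conditions below, where $i,j,l$ are distinct and $X$ is a relation
symbol of arity $m$. Writing $N_J=\bigotimes_{i\notin J}r_i^*$, we
translate a condition $\varphi$ to a formula $\varphi^\bullet$:
\begin{align*}
  (v_i=0)^\bullet&=N_{\{i\}}\\
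  (v_i=1)^\bullet&=r_i\,N_{\{i\}}\\
  (v_i=v_j)^\bullet&=(r_ir_j)^*\,N_{\{i,j\}}\\
  (v_i+v_j=v_l)^\bullet&=(r_ir_l)^*(r_jr_l)^*\,N_{\{i,j,l\}}\\
  X(v_1,\dots,v_m)^\bullet&=X\,N_{\{1,\dots,m\}}\\
  (\varphi\wedge\psi)^\bullet&=\varphi^\bullet\with\psi^\bullet\\
  (\varphi\vee\psi)^\bullet&=\varphi^\bullet\oplus\psi^\bullet\\
  (\exists v_i\,\varphi)^\bullet
    &=(r_i^\Z\,\varphi^\bullet)\with N_\emptyset\,.
\end{align*}
If the free variables of $\varphi$ are among $v_1,\dots,v_m$ and $X$
has arity $m$, we set
\[
  \ind_X\varphi=\mu X.\ \varphi^\bullet\with(r_1^*\cdots r_m^*)\,.
\]
Any other relation symbol in $\varphi$ stands for a closed formula
defined earlier in the same way.

\begin{lemma}\label{lem:cond}
If each relation symbol of arity $m$ denotes a subset of $\N^m$, then
$\sem{\varphi^\bullet}$ is the set of tuples in $\N^k$ satisfying
$\varphi$. Hence $\sem{\ind_X\varphi}$ is the least relation $X$ such
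that $\varphi$ implies $X(v_1,\dots,v_m)$.
\end{lemma}
\begin{proof}
By induction on $\varphi$. The factor $N_J$ lets the coordinates
outside $J$ range over $\N$, and the factor $r_i^\Z$ lets the $i$-th
coordinate change freely. The operator defining $\ind_X\varphi$ takes
its values in subsets of $\N^m$, whence the second claim.
\end{proof}

We freely use terms built from $0,1,+$ in conditions. They are removed
by naming each occurrence of a subterm with a fresh quantified
variable, whose index exceeds all arities. For such variables
$\vec w$, we then replace $X(\vec w)$ by
\[
  \exists v_1\cdots\exists v_m\,
  \bigl(v_1=w_1\wedge\dots\wedge v_m=w_m\wedge X(v_1,\dots,v_m)\bigr).
\]
This is an equivalence of intuitionistic logic with equality. It only
requires $k$ to be large enough.

\begin{example}\label{ex:mul}
Let $\Mul=\ind_X\varphi$, where $\varphi$ is the disjunction of
$v_2=0\wedge v_3=0$ and
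\[
  \exists y\exists z\,
  \bigl(X(v_1,y,z)\wedge v_2=y+1\wedge v_3=z+v_1\bigr).
\]
Then $\sem\Mul$ is the graph of multiplication on $\N$.
\end{example}

A \emph{polynomial} is a term built from variables, $0,1,+$ and
$\cdot$. We allow polynomials in conditions as well, replacing each
product $p\cdot q$ by a quantified variable $z$ subject to
$\Mul(p,q,z)$.

\subsection{A machine on pairs of integers}
Let $M$ be a closed $\lambda$-term. Let $\zero=\lambda s\lambda z.z$
and $\suc=\lambda n\lambda s\lambda z.s(nsz)$, and assume that the
bound variables of these three terms are distinct. The polynomial
$\langle x,y\rangle=(x+y)\cdot(x+y)+x$ is injective on $\N^2$. We
define
\begin{align*}
  t\ap u&=\langle0,\langle t,u\rangle\rangle &
  \num(n)&=\langle1,n\rangle\\
  t\cons\pi&=\langle t,\pi\rangle+1 & \varepsilon&=0
\end{align*}
with $\ap$ associating to the left and $\cons$ to the right. We choose
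distinct constants of the form $\langle2,i\rangle$, called $\tick$,
$\fin$, and $c_\ell$ for each abstraction $\ell$ occurring in $M$,
$\zero$ or $\suc$.

Each subterm $t$ of these three terms gives a polynomial $t^\circ$ in
its free variables:
\[
  x^\circ=x\qquad(tu)^\circ=t^\circ\ap u^\circ\qquad
  \ell^\circ=c_\ell\ap y_1\ap\cdots\ap y_p
\]
where $y_1,\dots,y_p$ lists the free variables of $\ell$. A
\emph{state} is a pair of natural numbers, written $t\star\pi$. The
transitions are the instances of the following rules, with one
rule~(b) for each $\ell=\lambda x.b$.
\begin{align}
  t\ap u\star\pi&\ \to\ t\star u\cons\pi\tag{a}\\
  c_\ell\star y_1\cons\cdots\cons y_p\cons x\cons\pi
    &\ \to\ b^\circ\star\pi\tag{b}\\
  \num(0)\star\pi&\ \to\ \zero^\circ\star\pi\tag{c}\\
  \num(n+1)\star\pi&\ \to\ \suc^\circ\ap\num(n)\star\pi\tag{d}\\
  \tick\star t\cons\varepsilon&\ \to\ t\star\varepsilon\tag{e}
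\end{align}
A state \emph{halts} if it leads to $\fin\star\varepsilon$. We say that
$M$ halts on $n$ if the state
\[
  \start(n)=M^\circ\ap\num(n)\ap\tick\ap\fin\star\varepsilon
\]
halts, and then $f_M(n)$ is the number of uses of~(e) in its run.

\begin{lemma}\label{lem:machine}
Each state has at most one successor, and $\fin\star\varepsilon$ has
none. If $M$ halts on $n$ and $M\,\overline n=_\beta\overline m$, then
$f_M(n)=m$.
\end{lemma}

\subsection{The sequent of a term}
Let $\Halt=\ind_X\varphi$, where $X$ is binary and $\varphi$ is the
disjunction of the following conditions, $\vec x$ being the variables
of the rule concerned:
\begin{enumerate}
\item $(v_1,v_2)=(\fin,\varepsilon)$;
\item $\exists\vec x\,((v_1,v_2)=\sigma\wedge X(\sigma'))$, for each
  rule $\sigma\to\sigma'$;
\item $\exists\vec x\,((v_1,v_2)=\sigma'\wedge X(\sigma))$, where
  $\sigma\to\sigma'$ is rule~(a).
\end{enumerate}
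The third clause adds nothing over $\N$ because the machine is
deterministic; it will be used in Lemma~\ref{lem:types}. So $\sem\Halt$
is the set of halting states. Let $\Goal=\ind_Y\Halt(\start(v_1))$,
where $Y$ is an unused unary symbol. We fix $k$, depending on $M$,
large enough for $\Mul$, $\Halt$ and $\Goal$.

\begin{definition}
Put $U_i=r_i^+\oplus(r_i^{-1})^+$. Let $H$ be the additive conjunction
of the formulas
\[
  r_i\,r_i^{-1}\qquad\text{and}\qquad
  \bigl((1\oplus U_i\,r_j^\Z)\with r_j^\Z\bigr)\lto1
\]
for all $i$ and all $j\neq i$. Let
$h=\nu Y.\,1\with H\with(Y\otimes Y)$. The \emph{termination sequent}
of $M$ is the $\MUMALL$ sequent
\[
  S_M:\qquad h,\ r_1^*\ \vdash\ \Goal\,.
\]
\end{definition}

The formula $h$ is Baelde's encoding of $\oc H$~\cite{Baelde12}. The
formula $H$ says that the atoms are invertible and that distinct axes
are independent. It holds in our model: $r_ir_i^{-1}$ denotes $\{0\}$,
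and the vectors of $\sem{U_ir_j^\Z}$ have a nonzero $i$-th coordinate,
so they lie outside $\Z e_j$. Hence $0\in\sem H$, and $0\in\sem h$
because $\{0\}$ is a post-fixed point. Therefore the validity of $S_M$
implies that $M$ halts on every input.

\section{Propositions as numbers}\label{sec:numbers}

\subsection{The elementary theory of propositions}
We define a theory $\EP$ in intuitionistic first-order logic without
falsity. Its terms are built from variables and closed $\MUMALL$
formulas by $\otimes$, $\lto$, $\with$, $\oplus$ and $(\cdot)^*$; a
closed term is identified with the formula it spells. Its only relation
is $\leq$, and $A\equiv B$ means $A\leq B\wedge B\leq A$. We call its
formulas \emph{statements}. The axioms are as follows.
\begin{enumerate}
\item[(E1)] The relation $\leq$ is a preorder with binary meets $\with$
  and joins $\oplus$. Up to $\equiv$, $\otimes$ is associative and
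  commutative with unit $1$. Moreover $AB\leq C$ iff $B\leq A\lto C$.
\item[(E2)] $1\oplus AA^*\leq A^*$, and $B\oplus AC\leq C$ implies
  $A^*B\leq C$.
\item[(E3)] $F[\mu X.F/X]\leq\mu X.F$ for each closed formula
  $\mu X.F$.
\item[(E4)] $1\leq H$.
\item[(E5)] For each statement $\theta$ and term $A$, in which $W$ and
  $C$ are not free,
  \[
    \exists W\,\forall C\,\bigl(W\leq C\Leftrightarrow
    \forall\vec X\,(\theta\Rightarrow A\leq C)\bigr).
  \]
\end{enumerate}
The first two groups are essentially the axioms of commutative action
lattices~\cite{Kozen94}. The last says that each definable family has a
join. Parameters are allowed.

\begin{proposition}\label{prop:EP}
If $A$ and $B$ are closed and $\EP$ proves $A\leq B$, then $\LLS$
proves $\enc h,\enc A\vdash\enc B$.
\end{proposition}

The proof reads $A\leq B$ as $\oc(hA\lto B)$, and obtains joins from
the second-order existential quantifier.

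\emph{From here to the end of Section~\ref{sec:real} we argue in $\EP$.}
A \emph{class} is given by a statement, and we never quantify over
classes inside $\EP$.

We use the usual consequences of (E1) and (E2). All operations respect
$\equiv$, the tensor is monotone and distributes over $\oplus$, the
star is monotone, and
\[
  A\leq A^*\qquad A^*A^*\leq A^*\qquad A^*\equiv1\oplus AA^*.
\]
Call $A$ \emph{invertible} if $AB\equiv1$ for some $B$. Then
$B\equiv A^{-1}$ by residuation, and the invertible elements form an
abelian group up to $\equiv$. Each $r_i$ is invertible by~(E4), since
$r_ir_i^{-1}\leq1$ always holds.

\subsection{Addition}
\begin{definition}
A \emph{number} is a tuple $x=(x_1,\dots,x_k)$ of invertible elements
such that, for all $i$ and all $j\neq i$,
\[
  x_i\leq r_i^*\qquad x_i^{-1}\leq r_i^\Z\qquad
  x_ix_j\leq(r_ir_j)^*.
\]
Equality of numbers is componentwise $\equiv$. We set
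\[
  \nz=(1,\dots,1)\quad\no=(r_1,\dots,r_k)\quad(x+y)_i=x_iy_i\,.
\]
For numbers $a^1,\dots,a^m$ with $m\leq k$ we set
$[a^1,\dots,a^m]=a^1_1a^2_2\cdots a^m_m$.
\end{definition}

The intended numbers are the tuples $(r_1^n,\dots,r_k^n)$. Clearly
$\nz$ and $\no$ are numbers, and numbers are closed under $+$ because
$A^*A^*\leq A^*$. They form a commutative monoid.

We can now read conditions over numbers. If a relation symbol stands
for the closed formula $Z$, we read $Z(\vec a)$ as $[\vec a]\leq Z$.

\begin{lemma}\label{lem:closure}
Let $Z=\ind_X\varphi$ and let $X$ stand for $Z$. If the numbers
$a^1,\dots,a^m$ satisfy $\varphi$, then $Z(a^1,\dots,a^m)$.
\end{lemma}
\begin{proof}
We first show, for each condition $\psi$, that every $k$-tuple $\vec a$
of numbers satisfying $\psi$ has $[\vec a]\leq\psi^\bullet$. The
induction on $\psi$ is external to $\EP$.

In the atomic cases, the factors $a^i_i\leq r_i^*$ with $i\notin J$
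account for $N_J$. If $a^i+a^j=a^l$, the product of the remaining
factors is
\[
  (a^i_ia^i_l)(a^j_ja^j_l)\leq(r_ir_l)^*(r_jr_l)^*.
\]
If $a^i=a^j$, it is $a^i_ia^i_j\leq(r_ir_j)^*$. The other atomic cases
hold by definition, and the cases of $\wedge$ and $\vee$ follow
from~(E1). For $\exists v_i\,\psi$, let $\vec b$ satisfy $\psi$ and
agree with $\vec a$ outside position $i$. Then
\[
  [\vec a]\equiv a^i_i\,(b^i_i)^{-1}\,[\vec b]
  \leq r_i^\Z r_i^\Z\psi^\bullet\leq r_i^\Z\psi^\bullet
\]
and also $[\vec a]\leq N_\emptyset$.

Apply this to $\varphi$, padding $a^1,\dots,a^m$ with $\nz$. We get
$[a^1,\dots,a^m]\leq\varphi^\bullet\with(r_1^*\cdots r_m^*)$, and we
conclude by~(E3).
\end{proof}

In particular, for all numbers $x,y,z$,
\begin{equation}\label{eq:mul}
\begin{gathered}
  \Mul(x,\nz,\nz)\\
  \Mul(x,y,z)\Rightarrow\Mul(x,y+\no,z+x)\,.
\end{gathered}
\end{equation}

\subsection{Multiplication}
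The properties~\eqref{eq:mul} do not say that $\Mul$ is total or
single-valued. We obtain a single-valued product geometrically: $z$ is
the product of $x$ and $y$ when the point $(-y,z)$ lies on the line
through the origin and $(-1,x)$.

For $g$ invertible, let $G(g)$ be the class of invertible $u$ such that
$u\leq g^\Z$ and $u^{-1}\leq g^\Z$. It is a subgroup containing $g$.
Put $j'=j+1$ for $j<k$, and $k'=1$. For numbers $x,y,z$, let
$\Prod(x,y,z)$ be the statement
\[
  y_{j'}^{-1}z_j\in G(r_{j'}^{-1}x_j)\quad\text{for }j=1,\dots,k\,.
\]

\begin{lemma}\label{lem:prod}
The following hold for all numbers.
\begin{enumerate}
\item $\Prod(x,\nz,\nz)$ and $\Prod(x,\no,x)$.
\item $\Prod(x,y,z)$ and $\Prod(x,\tilde y,\tilde z)$ imply
  $\Prod(x,y+\tilde y,z+\tilde z)$.
\item $\Prod(x,y,z)$ and $\Prod(x,y,\tilde z)$ imply $z=\tilde z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two claims hold because $G(g)$ is a subgroup containing $g$.
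For the third, fix $j$ and put $r=r_{j'}$, $g=r^{-1}x_j$ and
$E=r_j^\Z$. Let $C=g^*\oplus(g^{-1})^*$. We have $gg^*\leq C$ and
\[
  g(g^{-1})^*\equiv g\bigl(1\oplus g^{-1}(g^{-1})^*\bigr)
  \equiv g\oplus(g^{-1})^*\leq C\,.
\]
So $gC\leq C$, and symmetrically $g^{-1}C\leq C$. By~(E2),
$g^\Z\leq C$.

Next, $g\leq r^{-1}E$ and $1\oplus EE\leq E$, so (E2) gives
$g^*\leq(r^{-1})^*E$. Hence
$g^*\equiv1\oplus gg^*\leq1\oplus(r^{-1})^+E$. Likewise
$g^{-1}\leq rE$ gives $(g^{-1})^*\leq1\oplus r^+E$. Altogether
\[
  g^\Z\leq1\oplus U_{j'}E\,.
\]
The element $u=z_j\tilde z_j^{-1}$ is a quotient of two members of
$G(g)$, so $u\leq g^\Z$. Also $u\leq E$ because $z$ and $\tilde z$ are
numbers. By~(E4),
\[
  u\leq(1\oplus U_{j'}E)\with E\leq1\,.
\]
Thus $z_j\leq\tilde z_j$, and the converse holds by symmetry.
\end{proof}

We write $x\cdot y$ for the number $z$ such that $\Prod(x,y,z)$, when
there is one. Uniqueness lets us shrink the class of numbers until this
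operation is total.

\begin{proposition}\label{prop:R}
There is a class $\cR$ of numbers which contains $\nz$ and $\no$ and
such that, for all $x,y\in\cR$, the product $x\cdot y$ is defined,
$x+y$ and $x\cdot y$ belong to $\cR$, and $\Mul(x,y,x\cdot y)$ holds.
\end{proposition}
\begin{proof}
Let $\cI$ be the class of numbers $y$ such that, for all numbers
$x,a,b$, the product $x\cdot y$ is defined and
\[
  \Mul(x,a,b)\Rightarrow\Mul(x,a+y,b+x\cdot y)\,.
\]
By Lemma~\ref{lem:prod} and~\eqref{eq:mul}, $\cI$ contains $\nz$ and
$\no$ and is closed under $+$. Moreover, for any number $x$ and
$y,z\in\cI$,
\[
  x\cdot\nz=\nz\qquad x\cdot\no=x\qquad
  x\cdot(y+z)=x\cdot y+x\cdot z
\]
and $\Mul(x,y,x\cdot y)$ holds, by taking $a=b=\nz$.

Let $\cR$ be the class of $y\in\cI$ such that, for all $x\in\cI$ and
all numbers $w$,
\[
  x\cdot y\in\cI\qquad\text{and}\qquad
  w\cdot(x\cdot y)=(w\cdot x)\cdot y\,.
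\]
It contains $\nz$ and $\no$. Let $y,z\in\cR$, let $x\in\cI$ and let $w$
be a number.

For the sum, $x\cdot(y+z)=x\cdot y+x\cdot z$ belongs to $\cI$, and
\begin{align*}
  w\cdot(x\cdot(y+z))&=w\cdot(x\cdot y)+w\cdot(x\cdot z)\\
  &=(w\cdot x)\cdot y+(w\cdot x)\cdot z\\
  &=(w\cdot x)\cdot(y+z)\,.
\end{align*}
So $y+z\in\cR$.

For the product, put $p=y\cdot z$. Since $z\in\cR$ and $y\in\cI$, we
have $p\in\cI$ and $a\cdot p=(a\cdot y)\cdot z$ for every number $a$.
Since $x\cdot y\in\cI$, we get $x\cdot p=(x\cdot y)\cdot z\in\cI$, and
\begin{align*}
  w\cdot(x\cdot p)&=(w\cdot(x\cdot y))\cdot z\\
  &=((w\cdot x)\cdot y)\cdot z=(w\cdot x)\cdot p\,.
\end{align*}
So $p\in\cR$.
\end{proof}

\section{Realizability}\label{sec:real}
By Proposition~\ref{prop:R}, each polynomial defines an operation on
$\cR$. We need no algebraic identity between these operations, and we
do not claim that the pairing is injective on $\cR$.

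\subsection{Orthogonality}
For $t,\pi\in\cR$ we write $t\perp\pi$ for $\Halt(t,\pi)$, that is, for
$t_1\pi_2\leq\Halt$. Apply Lemma~\ref{lem:closure} to $\Halt$, the
witnesses for products being supplied by Proposition~\ref{prop:R}. For
all values in $\cR$ of the variables we obtain:
\begin{enumerate}
\item[(O1)] $\fin\perp\varepsilon$;
\item[(O2)] for each rule $t\star\pi\to t'\star\pi'$, if $t'\perp\pi'$
  then $t\perp\pi$;
\item[(O3)] $t\ap u\perp\pi$ iff $t\perp u\cons\pi$.
\end{enumerate}
For a class $\cS\subseteq\cR$ and an element $W$ we set
\begin{align*}
  \cS^\perp&=\{t\in\cR\mid\forall\pi\in\cS\ \ t\perp\pi\}\\
  |W|&=\{\pi\in\cR\mid\pi_2\leq W\}^\perp.
\end{align*}
The next lemma takes the place of comprehension.

\begin{lemma}\label{lem:name}
For each class $\cS\subseteq\cR$ there is a $W$ such that
$|W|=\cS^\perp$.
\end{lemma}
\begin{proof}
By~(E5), let $W$ be the join of the $\pi_2$ for $\pi\in\cS$. Each
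$\pi\in\cS$ satisfies $\pi_2\leq W$, so $|W|\subseteq\cS^\perp$.
Conversely let $t\in\cS^\perp$. Then $\pi_2\leq t_1\lto\Halt$ for all
$\pi\in\cS$, and hence $W\leq t_1\lto\Halt$. So $t\perp\pi$ for every
$\pi\in\cR$ with $\pi_2\leq W$.
\end{proof}

\subsection{Interpreting types}
We associate a variable $W_X$ of $\EP$ with each type variable $X$, and
a class $|\alpha|\subseteq\cR$ with each type $\alpha$ of
System~$\mathsf F$:
\begin{align*}
  |X|&=|W_X|\\
  |\alpha\to\beta|
    &=\{t\in\cR\mid\forall u\in|\alpha|\ \ t\ap u\in|\beta|\}\\
  |\forall X.\alpha|&=\{t\in\cR\mid\forall W_X\ \ t\in|\alpha|\}\,.
\end{align*}
The inductions on types and typing derivations below are external. Each
instance gives a separate proof in $\EP$.

\begin{lemma}\label{lem:types}
For each type $\alpha$ there is a class $\cS_\alpha$ such that
$|\alpha|=\cS_\alpha^\perp$. Moreover
$|\forall X.\alpha|\subseteq|\alpha[\beta/X]|$ for each type $\beta$.
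\end{lemma}
\begin{proof}
We take
\begin{align*}
  \cS_X&=\{\pi\in\cR\mid\pi_2\leq W_X\}\\
  \cS_{\alpha\to\beta}
    &=\{u\cons\pi\mid u\in|\alpha|,\ \pi\in\cS_\beta\}\\
  \cS_{\forall X.\alpha}
    &=\{\pi\mid\exists W_X\ \ \pi\in\cS_\alpha\}\,.
\end{align*}
The equation follows by induction, using both directions of~(O3) for
the arrow. By Lemma~\ref{lem:name} there is then a $W$ with
$|W|=|\beta|$. An induction on $\alpha$ shows that $|\alpha[\beta/X]|$
is $|\alpha|$ taken at $W_X=W$, whence the inclusion.
\end{proof}

\begin{lemma}\label{lem:adequacy}
Let $t$ be a subterm of $M$, $\zero$ or $\suc$ such that
$x^1:\alpha_1,\dots,x^n:\alpha_n\vdash t:\beta$ in System~$\mathsf F$.
For all values of the $W_X$ and all $u^i\in|\alpha_i|$, we have
$t^\circ(\vec u)\in|\beta|$.
\end{lemma}
\begin{proof}
By induction on the derivation. The rules for variables, application
and $\forall$-introduction follow from the definitions, and
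$\forall$-elimination follows from Lemma~\ref{lem:types}.

Let $\ell=\lambda x.b$ receive the type $\alpha\to\beta$ by the
abstraction rule. Let $u\in|\alpha|$ and $\pi\in\cS_\beta$. By the
induction hypothesis, $b^\circ(\vec u,u)\perp\pi$. Using~(O2) for
rule~(b), and then (O3) once for each argument of $c_\ell$, we get
$\ell^\circ(\vec u)\ap u\perp\pi$. Hence
$\ell^\circ(\vec u)\ap u\in|\beta|$.
\end{proof}

\subsection{Proving termination}
\begin{theorem}\label{th:provable}
If $M$ has type $\Nat\to\Nat$ in System~$\mathsf F$, then $\LLS$ proves
$\enc{S_M}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:EP} it suffices to prove $r_1^*\leq\Goal$ in
$\EP$. Call $n\in\cR$ \emph{good} if $\num(n)\in|\Nat|$.
Lemma~\ref{lem:adequacy} gives $\zero^\circ\in|\Nat|$ and
$\suc^\circ\in|\Nat\to\Nat|$. Since $|\Nat|=\cS_\Nat^\perp$,
property~(O2) for rules~(c) and~(d) shows that $\nz$ is good, and that
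$n+\no$ is good whenever $n$ is.

Let $V$ be the join of the components $n_1$ of the good numbers $n$.
Then $1\leq V$. For good $n$ we have $r_1n_1\equiv(n+\no)_1\leq V$, so
$n_1\leq r_1\lto V$. Hence $V\leq r_1\lto V$, that is, $r_1V\leq V$.
By~(E2), $r_1^*\leq V$.

It remains to show $V\leq\Goal$. Let $n$ be good. By
Lemma~\ref{lem:adequacy}, $M^\circ\ap\num(n)\in|\Nat|$. By
Lemma~\ref{lem:name}, choose $W_X$ so that $|X|=\{\varepsilon\}^\perp$.
Then $\fin\in|X|$ by~(O1), and $\tick\in|X\to X|$ by~(O2) for rule~(e)
and by~(O3). Therefore
\[
  M^\circ\ap\num(n)\ap\tick\ap\fin\ \perp\ \varepsilon\,.
\]
This is $\Halt(\start(n))$, so $n_1\leq\Goal$ by
Lemma~\ref{lem:closure}.
\end{proof}

\begin{remark}
The hypothesis $r_1^*$ is used in a single induction, with invariant
$V$. This invariant contains the second-order quantifiers of $\cR$ and
$|\Nat|$, so it is an instantiation of the kind excluded by the reverse
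translation of~\cite{BM07}.
\end{remark}

\section{The strength of the two systems}\label{sec:strength}

\subsection{Soundness in arithmetic}
We now formalize the model of Section~\ref{sec:model}, coding vectors
and closed terms by integers. Say that a theory $T\supseteq\ACA$
\emph{defines} a formula if the following holds for each subformula $A$
of that formula or of its negation. There is an arithmetical or
analytical formula ``$Y=\sem A(\vec X)$'', where $\vec X$ gives values
to the atoms and free variables of $A$, for which $T$ proves that $Y$
exists, is unique, and obeys the clause of Section~\ref{sec:model} for
the main connective of $A$.

\begin{lemma}\label{lem:sound}
If $T$ defines the formulas of a proof in $\LLS$ or in $\MULLE$, then
$T$ proves that its conclusion is valid. If $T$ defines the formulas of
$S_M$ or of $\enc{S_M}$ and proves this sequent valid, then $f_M$ is
provably recursive in $T$.
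\end{lemma}
\begin{proof}
By external induction on formulas, $T$ proves that denotations commute
with negation and substitution and are monotone in positive variables.
We then follow the given proof rule by rule.

The rules of $\LL$ are elementary properties of sums, unions and
intersections. A quantifier on propositions is instantiated by the
denotation of its witness, which is a set. Folding follows from
monotonicity. In Park's rule the context $\oc\Delta$ denotes
$\emptyset$ or $\{0\}$. In the first case there is nothing to prove,
and in the second $\sem A$ is one of the sets whose intersection is
$\sem{\mu X.F}$. For the first-order rules we fix values of the term
variables. If they distinguish $s$ from $t$, then $s\neq t$ denotes
$\Z^k$. Otherwise it denotes $\sem\bot$, and the values factor through
the most general unifier.

For the second claim, give $r_i$ the value $\{e_i\}$. The computation
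of the stars, Lemma~\ref{lem:cond} for each given condition, and the
verification of $0\in\sem h$ use only the semantic clauses and $\ACA$.
The graph of multiplication and the set of halting states are
arithmetical, and they are provably closed under the clauses of $\Mul$
and $\Halt$. So they contain $\sem\Mul$ and $\sem\Halt$. Thus $T$
proves that $M$ halts on every input, and $f_M$ is computed from these
runs.
\end{proof}

\begin{lemma}\label{lem:define}
The following fragments exist, independently of $k$.
\begin{enumerate}
\item For each $d$, a finite fragment which defines all formulas of
  $\LLS$ of quantifier depth at most $d$.
\item A single finite fragment $T_0$ which defines all formulas of
  $\MULLE$.
\end{enumerate}
\end{lemma}

The reason for the difference is that a least fixed point has a
$\Sigma^1_2$ description, by a well-founded justification of its
elements. Nesting fixed points does not raise this complexity.

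\subsection{Non-conservativity}
\begin{theorem}\label{th:exact}
A function $f:\N\to\N$ is provably recursive in $\ZT$ iff $f=f_M$ for a
closed $\lambda$-term $M$ such that $\LLS$ proves $\enc{S_M}$.
\end{theorem}
\begin{proof}
If $\LLS$ proves $\enc{S_M}$, then $f_M$ is provably recursive in $\ZT$
by Lemmas~\ref{lem:define} and~\ref{lem:sound}. Conversely, given $f$,
take $M$ as in~(A1). By Theorem~\ref{th:provable}, $\LLS$ proves
$\enc{S_M}$. So $M$ halts on all inputs, and $f_M=f$ by
Lemma~\ref{lem:machine}.
\end{proof}

\begin{theorem}\label{th:main}
There is a propositional sequent of $\MUMALL$ whose encoding is
provable in $\LLS$ and which is not provable in $\MULLE$. In particular
it is provable neither in $\MUMALL$ nor in $\MULL$.
\end{theorem}
\begin{proof}
By~(A2) and Theorem~\ref{th:exact}, there is an $M$ such that $\LLS$
proves $\enc{S_M}$ and $f_M$ is not provably recursive in $T_0$. By
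Lemmas~\ref{lem:define} and~\ref{lem:sound}, $S_M$ has no proof in
$\MULLE$.
\end{proof}

\subsection{Consequences}
The first consequence is that the fixed point fragment of $\LLS$ is not
finitely axiomatizable over $\MULL$.

\begin{corollary}
Let $A_1,\dots,A_n$ be closed formulas of $\MULL$ whose encodings are
provable in $\LLS$. Theorem~\ref{th:main} remains true when all
substitution instances of the $A_i$ are added to $\MULLE$ as axioms.
\end{corollary}
\begin{proof}
For each $i$, $\ZT$ proves $\sem{A_i}=\sem{\enc{A_i}}$, and hence the
validity of $\vdash A_i$. Adding these $n$ sentences to $T_0$ gives a
finite fragment $T$. Validity quantifies over all values of the atoms,
so $T$ proves each substitution instance valid. Thus
Lemma~\ref{lem:sound} applies to the extended calculus, and we repeat
the previous proof with $T$ in place of $T_0$.
\end{proof}

The formulas of $\enc{S_M}$ have quantifier depth at most $4$, coming
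from the nesting of $\Goal$, $\Halt$, $\Mul$ and the stars. No such
bound holds for their proofs.

\begin{corollary}
For each $d$ there is an $M$ such that $\enc{S_M}$ is provable in
$\LLS$, and each of its proofs contains a formula of quantifier depth
greater than $d$.
\end{corollary}
\begin{proof}
Argue as for Theorem~\ref{th:main}, using the fragment of
Lemma~\ref{lem:define}(1).
\end{proof}

\begin{corollary}
No map $\tau$ from closed formulas of $\LLS$ to closed formulas of
$\MULL$ fixes the atoms, commutes with negation and with the
connectives of propositional $\LL$, and preserves provability.
\end{corollary}
\begin{proof}
Given such a $\tau$, we show by induction on size that each closed
formula $A$ is equivalent in $\MULL$ to $\tau\enc A$. This contradicts
Theorem~\ref{th:main}. By duality the only case to consider is
$A=\mu X.F$. Put $B=\tau\enc A$ and choose an atom $p$ occurring
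neither in $A$ nor in $B$. The system $\LLS$ proves
\begin{gather*}
  \enc A,\ \oc(\enc{F[p/X]}\lto p)\vdash p\\
  \oc(p\lto\enc A),\ \enc{F[p/X]}\vdash\enc A\,.
\end{gather*}
Applying $\tau$ and the induction hypothesis for $F[p/X]$, we find that
$\MULL$ proves
\begin{gather*}
  B,\ \oc(F[p/X]\lto p)\vdash p\\
  \oc(p\lto B),\ F[p/X]\vdash B\,.
\end{gather*}
Substituting $A$ for $p$ in the first sequent gives $B\vdash A$.
Substituting $B$ for $p$ in the second gives $F[B/X]\vdash B$, and
hence $A\vdash B$.
\end{proof}

The same proof applies to translations into $\MUMALL$ which send $\oc$
to its fixed point encoding.

\section{Conclusion and further work}
The difference in strength between quantifiers and fixed points is
visible in the provability of propositional sequents. Under a
quantifier-free hypothesis, $\LLS$ proves termination for every
provably recursive function of $\ZT$, and no finite list of its
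quantifier-free theorems, added to $\MULL$ as schemes, does as much.

Our argument leaves two questions. We do not know whether
Theorem~\ref{th:provable} holds without the hypothesis $h$, which
provides inverses and makes the product single-valued. We also do not
know whether $\LLS$ proves $\enc{S_M}$ whenever $\ZT$ proves that $M$
halts on all inputs. Theorem~\ref{th:exact} gives this only for some
term computing the same function.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:machine}}
\begin{proof}
On $\N$, the operations $\ap$ and $\num$ are injective, and their
ranges are disjoint and avoid the constants. The operation $\cons$ is
injective and never takes the value $\varepsilon$. So a state matches
at most one left-hand side, in at most one way, and
$\fin\star\varepsilon$ matches none. Each variable of a right-hand side
occurs on the left, whence the first claim.

Every state reachable from $\start(n)$ has the form
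$t\star u^1\cons\cdots\cons u^q\cons\varepsilon$, where $t$ and the
$u^i$ are built by $\ap$ from constants and values of $\num$. Read it
as the $\lambda$-term $t\,u^1\cdots u^q$. Here $\ap$ is read as
application, $c_\ell$ as $\lambda y_1\cdots\lambda y_p.\ell$, and
$\num(i)$ as $\overline i$, while $\tick$ and $\fin$ are read as fresh
variables $s$ and $z$. Rules~(a) to~(d) preserve this reading up to
$\beta$-conversion, and rule~(e) turns $s\,t$ into $t$. A halting run
therefore gives $M\,\overline n\,s\,z=_\beta s^{f_M(n)}z$. The
left-hand side is convertible to $s^mz$, so $f_M(n)=m$ by the
Church--Rosser theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:EP}}
\begin{proof}
We read the terms of $\EP$ as formulas of $\LLS$, leaving $\enc\cdot$
implicit. Statements are translated by
\begin{align*}
  (A\leq B)^\dagger&=\oc(hA\lto B)\\
  (\theta\wedge\eta)^\dagger&=\oc(\theta^\dagger\with\eta^\dagger)\\
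  (\theta\vee\eta)^\dagger&=\oc(\theta^\dagger\oplus\eta^\dagger)\\
  (\theta\Rightarrow\eta)^\dagger
    &=\oc(\theta^\dagger\lto\eta^\dagger)\\
  (\forall X\,\theta)^\dagger&=\oc\forall X.\theta^\dagger\\
  (\exists X\,\theta)^\dagger&=\oc\exists X.\theta^\dagger.
\end{align*}
This translation commutes with substitution, and every translated
statement begins with $\oc$. A natural deduction of $\eta$ from
$\theta_1,\dots,\theta_n$ therefore gives an $\LLS$ proof of
$\theta_1^\dagger,\dots,\theta_n^\dagger\vdash\eta^\dagger$. An
introduction becomes a right rule followed by promotion. An elimination
becomes a left rule followed by dereliction and cut. Hypotheses can be
weakened and contracted.

We check the axioms. Unfolding $h$ gives $h\vdash1$, $h\vdash hh$ and
$h\vdash H$. The last of these is~(E4). The first shows that
$(A\leq B)^\dagger$ is provable whenever $A\vdash B$ is. This covers
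(E3) and the unconditional inequalities in (E1) and (E2). Transitivity
follows from $h\vdash hh$. Residuation and the universal properties of
$\with$ and $\oplus$ follow from the rules of these connectives.

For the implication in~(E2), assume $(B\oplus AC\leq C)^\dagger$, so
that $hB\vdash C$ and $hAC\vdash C$ can be used freely. Put
$D=hB\lto C$. Then $1\vdash D$. Also $AD\vdash D$, because
\[
  A\,D\,h\,B\ \vdash\ h\,A\,(D\,h\,B)\ \vdash\ hAC\ \vdash\ C\,.
\]
Our assumption begins with $\oc$, so promotion gives
$\oc((1\oplus AD)\lto D)$. Instantiating the encoding of $A^*$ at $D$
gives $A^*\vdash D$. Hence $hA^*B\vdash C$, and we promote once more.

For~(E5), take $W=\exists\vec X.\ \theta^\dagger\otimes A$. From
$(W\leq C)^\dagger$ and $\theta^\dagger$ we get $hA\vdash C$, since
$\theta^\dagger,A\vdash W$. Conversely, from
$(\forall\vec X\,(\theta\Rightarrow A\leq C))^\dagger$ we get
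$h,\theta^\dagger,A\vdash C$. The left rules for $\otimes$ and
$\exists$ then give $hW\vdash C$.

Last, if $\EP$ proves $A\leq B$, then $\LLS$ proves $\oc(hA\lto B)$ and
hence $h,A\vdash B$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:define}}
\begin{proof}
We code a family of sets indexed by tuples of terms as a single set.
Apart from second-order quantifiers and fixed points, each connective
is then an arithmetical operation on sets. For $m\geq1$, total
operations with a $\Sigma^1_m$ graph are closed under composition. By
means of universal formulas, $\Pi^1_m$ comprehension and $\Sigma^1_2$
choice each follow from one instance over $\ACA$.

(1) Suppose that $Y=\sem A(X)$ is $\Sigma^1_m$, omitting the other
parameters. Then $z\in\sem{\forall X.A}$ is expressed by the $\Pi^1_m$
formula
\[
  \forall X\forall Y\,\bigl(Y=\sem A(X)\Rightarrow z\in Y\bigr).
\]
So this set exists by $\Pi^1_m$ comprehension, and its graph is
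$\Sigma^1_{m+2}$. The existential quantifier is dual. Therefore
$\Pi^1_{2d+1}$ comprehension suffices for depth $d$.

(2) Let $\Phi$ be a definable, total and monotone operation on sets. A
\emph{justification} of a set $Y$ is a well-founded relation $\prec$ on
$Y$ such that
\[
  z\in\Phi(\{z'\mid z'\prec z\})\quad\text{for all }z\in Y.
\]
A justified set $Y$ is included in every $U$ with
$\Phi(U)\subseteq U$, since $Y\setminus U$ can have no minimal element.

The theory $\ZT$ proves that some justified $Y$ satisfies
$\Phi(Y)\subseteq Y$, by the usual construction in stages. Call
\emph{stage order} a well-founded total preorder $\preceq$ on a set of
integers such that, for each $z$ in its field,
\[
  \{z'\mid z'\preceq z\}=\Phi(\{z'\mid z'\prec z\})\,.
\]
In a stage order, the level following a proper initial segment $D$ is
$\Phi(D)\setminus D$. By well-founded induction, of any two stage
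orders one is therefore an initial segment of the other. The union of
all stage orders exists by comprehension and is a stage order. Its
field $Y$ is justified, and $Y\subseteq\Phi(Y)$ by monotonicity. If
$\Phi(Y)\setminus Y$ were nonempty, placing it on top would give a
longer stage order. So $\Phi(Y)=Y$.

Using a universal formula, this existence statement for all total
monotone $\Phi$ with a $\Sigma^1_2$ graph, with parameters, is a single
theorem of $\ZT$. Let $T_0$ consist of $\ACA$, this theorem and
$\Sigma^1_2$ choice. It is a finite fragment by~(A3).

We show by external induction that $T_0$ defines each formula of
$\MULLE$ by a $\Sigma^1_2$ graph, and proves it monotone in its
positive variables. By duality only least fixed points need attention.
Let $\Phi$ be the operation denoted by the body of the fixed point. By
the induction hypothesis it is total and monotone, with a $\Sigma^1_2$
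graph. We define the value $Y$ of the fixed point by
\[
  \Phi(Y)\subseteq Y\quad\text{and}\quad Y\text{ has a justification.}
\]
Well-foundedness is $\Pi^1_1$, and $\Sigma^1_2$ choice absorbs the
quantifier over $z\in Y$, so this condition is $\Sigma^1_2$. The theory
$T_0$ proves that such a $Y$ exists and is the least set with
$\Phi(Y)\subseteq Y$. This gives uniqueness, the semantic clause, and
monotonicity in the remaining positive variables.
\end{proof}

\end{document}
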